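\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Electronic relaxation in solution: Exact solution for a parabolic potential with any sink of finite width, and its inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We solve the Smoluchowski model of electronic relaxation in a parabolic potential for a sink of any finite width, shape and strength, and we prove that the solution can be inverted. The survival probability is expressed through rapidly convergent series built from the sink-free Green's function. The earlier finite-width formula is the point-sink case of this expression. Our main result is that one survival curve, known on any interval of time, determines the whole sink up to reflection about the minimum of the potential. The initial distribution need not be known, provided it is compactly supported or a Gaussian of less than twice the thermal variance. No effective point sink can therefore reproduce a sink of nonzero width. The proof shows that two essentially different sinks share only $O(\sqrt r)$ of their roughly $r$ decay rates below $r$, and that this order is attained.
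\end{abstract}
\maketitle

\section{Introduction}

\noindent Once a dissolved molecule has been excited, the solvent drives its configuration randomly over the upper potential energy surface. Light can be emitted from every configuration, but radiationless decay is confined to a region called the sink. The usual model is a Smoluchowski equation with a parabolic potential \cite{BFO}. It has been solved for a point sink \cite{Seb,SSK}, and extended sinks have been treated with sums of point sinks \cite{SG} or with approximate rate formulas \cite{BDZ}. Mudra, Chhabra and Chakraborty \cite{MCC} gave a formula for a sink of finite width, later applied to several narrow shapes \cite{MC}. Their derivation holds the density and the Green's function constant across the sink, so the outcome is the point-sink formula with an adjusted strength.

Here we remove this approximation and then ask how much of the sink survives in the exact answer. In Sec.~III we obtain the survival probability and both rate constants for every sink of finite width. The method there is classical: it is the expansion underlying the Jost--Pais determinant \cite{JP}. The new results are in Sec.~IV, where we show that a single decay curve fixes the entire sink, apart from an unavoidable reflection.

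The closest earlier results belong to inverse spectral theory. The levels of a perturbed oscillator do not in general fix the perturbation \cite{MT}. The uniqueness theorems known to us need further data, such as norming constants \cite{CKK,ET}, evenness of the perturbation, or its values on one side \cite{HL,GS,ET}. For two mirror-related placements of a compactly supported bump, Guillemin and Hezari \cite{GH} proved that the spectra differ, except possibly for a sequence of values of Planck's constant. On an interval, Feizmohammadi and Kian \cite{FK} recover a potential from a fraction of the eigenvalues together with eigenfunction data at both ends, and apply this to problems with unknown sources. We need no eigenfunction data, no symmetry and no knowledge of the sink on either side, and a vanishing fraction of the levels suffices. As in Ref.~\cite{GS}, we count zeros of entire functions. The new ingredient is an irreducibility property of the rate equation.

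\section{Smoluchowski equation for a parabolic potential with an arbitrary sink}

\noindent For the potential $Bx^2/2$, the excited-state density obeys
\begin{equation}
\frac{\partial P}{\partial t}=D\frac{\partial^2P}{\partial x^2}+\gamma\frac{\partial (xP)}{\partial x}-k_0S(x)P-k_rP,\qquad \gamma=\frac{DB}{k_bT}.
\end{equation}
Here $k_0S(x)$ is the sink and $k_r$ is the radiative rate. The sink-free parameters $D$, $B/k_bT$ and $k_r$ are regarded as known. Put $z=x(B/k_bT)^{1/2}$, $\tau=\gamma t$ and $k(dz)=\gamma^{-1}k_0S\,dz$. By a \emph{sink} we mean any finite nonnegative measure $k$ of compact support. This includes point sinks, extended sinks and their mixtures. Its strength is $K=k(\mathbb R)$, and its mirror image under $z\to-z$ is $k^R$. We call it symmetric if $k=k^R$.

Let $h=(2\pi)^{-1/4}e^{-z^2/4}$. Writing the density in $z$ as $e^{-k_rt}h\psi$ gives $\partial_\tau\psi=-H\psi$, where
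\begin{equation}
H=H_0+k,\qquad H_0=-\frac{d^2}{dz^2}+U(z),\qquad U=\frac{z^2}{4}-\frac12 .
\end{equation}
The operator $H$ is defined by its quadratic form. At an atom of $k$, solutions are continuous and $\psi'$ jumps by $k(\{z\})\psi(z)$; see Ref.~\cite{ETm} for Sturm--Liouville theory with measures.

The operator $H_0$ has eigenvalues $n=0,1,\dots$ and eigenfunctions $h_n=h\,\mathrm{He}_n/\sqrt{n!}$. The operator $H$ has simple eigenvalues $\nu_0<\nu_1<\cdots$, which we call the \emph{decay rates}, and real normalized eigenfunctions $\phi_n$. The inequality $\|\psi\|_\infty^2\le\|\psi\|\,\|\psi'\|$ and the min-max principle give
\begin{equation}\label{bounds}
n\le\nu_n\le n+K\sqrt{n+1},\qquad \|\phi_n\|_\infty^2\le(\nu_n+\tfrac12)^{1/2}.
\end{equation}
We have $\phi_0>0$, and $\nu_0>0$ unless $k=0$. For a symmetric sink, $\phi_n$ has parity $(-1)^n$.

An initial probability distribution $P_0(dz)$ is called \emph{admissible} if it has compact support, or if it is a Gaussian with any mean and with variance $\sigma^2<2$. A point start, thermal equilibrium ($\sigma^2=1$) and a displaced equilibrium distribution are all admissible. The condition $\sigma^2<2$ says that $P_0/h$ is square integrable. The survival probability is $P_e(t)=e^{-k_rt}Q(\gamma t)$, with
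\begin{equation}\label{modes}
Q(\tau)=\sum_{n\ge0}\alpha_n\beta_ne^{-\nu_n\tau},\qquad
\alpha_n=\int h\phi_n\,dz,\qquad \beta_n=\int\frac{\phi_n}{h}\,dP_0 .
\end{equation}
By Eq.~(\ref{bounds}), the series converges absolutely and is analytic for $\tau>0$.

\section{Exact solution for a sink of finite width}

\noindent In the Laplace domain we need the solutions of
\begin{equation}\label{ode}
\psi''=(U+s+k)\psi .
\end{equation}
Write $[f,g]=f'g-fg'$. Without the sink, the solutions that decay at $\pm\infty$ are the parabolic cylinder functions $u_\pm(z)=D_{-s}(\pm z)$. Their Wronskian is $w=[u_-,u_+]=\sqrt{2\pi}/\Gamma(s)$, and the Green's function is $u_-(z_<)u_+(z_>)/w$. Define
\begin{equation}
c(z,y)=\frac{u_-(z)u_+(y)-u_+(z)u_-(y)}{w}.
\end{equation}
This is the sink-free solution with value $0$ and slope $1$ at $z=y$, so it is entire in $s$. By variation of constants, the decaying solutions in the presence of the sink satisfy
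\begin{equation}\label{volt}
f_-(z)=u_-(z)+\int_{y<z}c(z,y)f_-(y)\,k(dy),\qquad
f_+(z)=u_+(z)+\int_{y>z}c(y,z)f_+(y)\,k(dy).
\end{equation}
We evaluate $\Delta=[f_-,f_+]$ to the right of the sink, where $f_+=u_+$. This gives $\Delta=w+\int u_+f_-\,dk$, and iteration of Eq.~(\ref{volt}) gives
\begin{equation}\label{series}
\Delta(s)=w+\sum_{n\ge0}\Delta_n,\qquad
\Delta_n=\int_{y_0<\dots<y_n}u_-(y_0)\,u_+(y_n)\prod_{j=1}^{n}c(y_j,y_{j-1})\prod_{j=0}^nk(dy_j).
\end{equation}

Suppose the sink lies in an interval $I$ of length $\ell$, and let $m^2=\max_I|s+U|$. For $y<z$ in $I$ we have $|c(z,y)|\le(z-y)e^{m(z-y)}$. A product of $n$ gaps of total length at most $\ell$ is at most $(\ell/n)^n$. The ordered region has mass at most $K^{n+1}/(n+1)!$. Hence
\begin{equation}\label{err}
|\Delta_n|\le K\,e^{m\ell}\,\max_I|u_-|\,\max_I|u_+|\;\frac{(K\ell/n)^n}{(n+1)!},\qquad n\ge1 .
\end{equation}
In the same way, the $n$th iterate for $f_\pm$ is bounded on $I$ by $e^{m\ell}\max_I|u_\pm|\,(K\ell/n)^n/n!$. All the series therefore converge for every strength, width and complex $s$.

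The kernel of $(H+s)^{-1}$ is $f_-(z_<)f_+(z_>)/\Delta$. Since $Hh=kh$, we have $s(H+s)^{-1}h=h-(H+s)^{-1}(kh)$. Integrating this against $P_0/h$ gives the solution.

\medskip
\noindent\textbf{Result 1.} \emph{For every sink, every admissible $P_0$ and $s>0$, the Laplace transform of $Q$ is}
\begin{equation}\label{exact}
\tilde Q(s)=\frac1s\left[1-\frac{1}{\Delta(s)}\iint f_-(z_<)f_+(z_>)\frac{h(y)}{h(z)}\,k(dy)\,P_0(dz)\right],
\end{equation}
\emph{where $z_<=\min(y,z)$ and $z_>=\max(y,z)$. The zeros of $\Delta$ are the numbers $-\nu_n$.}
\medskip

The long-time and average rate constants are
\begin{equation}
k_L=k_r+\gamma\nu_0,\qquad k_I^{-1}=\gamma^{-1}\tilde Q(k_r/\gamma).
\end{equation}
For $k_r=0$ and $k\ne0$, the same kernel gives
\begin{equation}
k_I^{-1}=\frac{1}{\gamma\Delta(0)}\iint f_-(z_<)f_+(z_>)\frac{h(y)}{h(z)}\,dy\,P_0(dz).
\end{equation}
Here $s=0$, so $u_\pm=e^{-z^2/4}$, $w=0$ and $c(z,y)=e^{-(z^2+y^2)/4}\int_y^ze^{x^2/2}dx$. Every term of the series is then nonnegative.

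For $k=K\delta_{z_c}$ the series stop, and $\Delta=w+Ku_-(z_c)u_+(z_c)$. Equation~(\ref{exact}) then becomes the point-sink formula used in Refs.~\cite{Seb,MCC,MC}.

Now take a rectangular sink of height $k_*$ on $[z_1,z_2]$, and put $v_\pm(z)=D_{-s-k_*}(\pm z)$. Inside the sink $f_\pm$ are combinations of $v_\pm$, and matching at the edges sums the series:
\begin{equation}
\Delta=\frac{\Gamma(s+k_*)}{\sqrt{2\pi}}\Big([u_-,v_+]_{z_1}[v_-,u_+]_{z_2}-[u_-,v_-]_{z_1}[v_+,u_+]_{z_2}\Big).
\end{equation}
For centre $z_c$, small half-width $\varepsilon$ and fixed $K=2\varepsilon k_*$, Eqs.~(\ref{series}) and (\ref{err}) give
\begin{equation}
\Delta=w+K\left(1+\frac{K\varepsilon}{3}\right)u_-(z_c)u_+(z_c)+O(\varepsilon^2).
\end{equation}
Thus the rate equation of Ref.~\cite{MCC} misses a term of first order in the width. One might hope to repair it by adjusting the strength and position of the point sink. The next section shows that no such adjustment is exact.

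\section{Inversion of the exact solution}

\subsection{The rate equation as a quadratic form}

\noindent Choose $a$ so that the sink lies in $[-a,a]$ and has no atom at $\pm a$. Let $T(s)$ be the transfer matrix that carries the data $(\psi,\psi')$ of a solution of Eq.~(\ref{ode}) from $-a$ to $a$. It is entire in $s$, real for real $s$, and has determinant one. Since $U$ is even, the matrix $T^R$ of the mirror sink is $T$ with $T_{11}$ and $T_{22}$ interchanged.

Put $(p,q)=(u_+(a),-u_+'(a))$, a vector that never vanishes. By symmetry it also equals $(u_-(-a),u_-'(-a))$. Evaluating the Wronskian at $z=a$ gives
\begin{equation}\label{form}
\Delta=F(p,q),\qquad F(X,Y)=T_{21}X^2+\Theta\,XY+T_{12}Y^2,\qquad \Theta=T_{11}+T_{22}.
\end{equation}
The sink enters only through the coefficients of $F$, and the outer part of the potential only through $(p,q)$. These coefficients have no common zero. Indeed, a zero of $T_{12}$ comes from a Dirichlet eigenvalue and so is real. There $T_{11}T_{22}=1$, which gives $|\Theta|\ge2$.

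Let $\kappa=\sqrt s$ with $\Rea\kappa\ge0$. Consider a solution with data $(1,\eta)$ or $(0,1)$ at $z_1$, where $\eta$ does not depend on $s$. For bounded $x=z-z_1\ge0$ and $|\kappa|\ge1$, the standard Volterra estimates are, respectively,
\begin{equation}\label{asym}
\psi=\cosh\kappa x+O\big(|\kappa|^{-1}e^{x\Rea\kappa}\big),\qquad
\psi=\frac{\sinh\kappa x}{\kappa}+O\big(|\kappa|^{-2}e^{x\Rea\kappa}\big).
\end{equation}
They may be differentiated once in $x$, at the cost of a factor $|\kappa|$ in the error.

These solutions, and the entries of $T$, therefore lie in the ring $\cE$ of entire functions of $s$ bounded by $Ce^{C\sqrt{|s|}}$ for some $C$. We call a set of nonnegative numbers \emph{sparse} if it has $O(\sqrt r)$ members below $r$. By Eq.~(\ref{bounds}), a set of rates is sparse exactly when its set of indices is. We use three standard facts \cite{Boas}.
\begin{enumerate}
\item[(a)] A nonzero member of $\cE$ has $O(\sqrt r)$ zeros in $|s|\le r$, by Jensen's formula.
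\item[(b)] Two nonzero members of $\cE$ with the same zeros and multiplicities have a constant ratio, by Hadamard's theorem. In particular, a member without zeros is constant.
\item[(c)] Suppose two vectors with entries in $\cE$ vanish nowhere and are proportional through a meromorphic factor. Then the factor has no zeros or poles, so it is constant by (b).
\end{enumerate}

\subsection{From the transfer matrix to the sink}

\noindent We first recall the Borg--Marchenko theorem in the form we need, with the argument of Bennewitz \cite{Ben}. Hats refer to a second sink. Let $\psi,\hat\psi$ start at $z_1<a$, either both with data $(0,1)$, or with data $(1,\eta)$ and $(1,\hat\eta)$ for real $\eta,\hat\eta$. Slopes at $z_1$ are right limits. We claim that
\begin{equation}\label{BM}
(\psi,\psi')(a)=(\hat\psi,\hat\psi')(a)\ \text{ for all }s
\quad\Longrightarrow\quad k=\hat k\ \text{ on }(z_1,a),
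\end{equation}
and that $\eta=\hat\eta$ in the second case.

Let $\chi,\hat\chi$ have data $(0,-1)$ at $a$. For fixed $z\in[z_1,a]$ consider
\[
J(s)=\frac{\psi(z)\hat\chi(z)-\hat\psi(z)\chi(z)}{\psi(a)} .
\]
The zeros of $\psi(a)$ are simple, because they come from a self-adjoint Sturm--Liouville problem. At such a zero, $\psi=-\psi'(a)\chi$ and $\hat\psi=-\psi'(a)\hat\chi$, so the numerator vanishes. Hence $J$ is entire. By Eq.~(\ref{asym}), $J=O(1/|\kappa|)$ on the circles that pass midway between the zeros of the leading term of $\psi(a)$. So $J=0$.

For $s\ge1$ both $\chi$ and $\hat\chi$ are positive on $[z_1,a)$, and we have shown that $\psi/\chi=\hat\psi/\hat\chi$. Differentiating gives $\psi(a)/\chi^2=\psi(a)/\hat\chi^2$. Thus $\chi=\hat\chi$ and $\psi=\hat\psi$, and the claim follows from Eq.~(\ref{ode}). Taking $z_1=-a$ shows in particular that $T$ determines $k$.

\subsection{From the decay rates to the sink}

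\noindent The key question is when $F$ splits into linear factors over the field of meromorphic functions of $s$. Because $\det T=1$, its discriminant is
\begin{equation}\label{disc}
\Theta^2-4T_{12}T_{21}=d^2+4,\qquad d=T_{11}-T_{22}.
\end{equation}
If $F$ splits, then $d^2+4=g^2$ for a meromorphic $g$, which must then belong to $\cE$. From $(g-d)(g+d)=4$ and (b), both factors are constant, and so is $d$. Equation~(\ref{asym}) gives $d\to0$ as $s\to-\infty$. Hence $d=0$ and $T=T^R$, so $k=k^R$ by Eq.~(\ref{BM}). We conclude that
\begin{equation}\label{irr}
F\ \text{ is irreducible whenever the sink is not symmetric.}
\end{equation}

For a symmetric sink, let $\psi_e$ and $\psi_o$ be the even and odd solutions, with data $(1,k(\{0\})/2)$ and $(0,1)$ at $0+$. Computing $T$ in this basis gives
\begin{equation}\label{split}
F=2\,\big(\psi_e'(a)X+\psi_e(a)Y\big)\big(\psi_o'(a)X+\psi_o(a)Y\big).
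\end{equation}

Now let $k$ and $\hat k$ be two sinks in $[-a,a]$, and let $N(r)$ count their common decay rates below $r$. If $\nu$ is a common rate, then at $s=-\nu$ the forms $F$ and $\hat F$ vanish on the same nonzero vector $(p,q)$. Their resultant
\begin{equation}
R(s)=(T_{21}\hat T_{12}-\hat T_{21}T_{12})^2-(T_{21}\hat\Theta-\hat T_{21}\Theta)(\Theta\hat T_{12}-\hat\Theta T_{12})
\end{equation}
therefore vanishes there. The parabolic cylinder functions have now been eliminated, and Eq.~(\ref{asym}) gives $|R(s)|\le Ce^{8a\Rea\kappa}$. If $R\not\equiv0$, Jensen's formula gives
\[
\int_1^r\frac{N(x)}{x}\,dx\le\frac{8a\sqrt r}{2\pi}\int_{-\pi}^{\pi}\cos\frac\theta2\,d\theta+O(1)=\frac{16a}{\pi}\sqrt r+O(1).
\]
It follows that
\begin{equation}\label{count}
N(r)=O(\sqrt r),\qquad \liminf_{r\to\infty}\frac{N(r)}{\sqrt r}\le\frac{8a}{\pi}.
\end{equation}
If instead $R\equiv0$, the two forms have a common factor over the meromorphic functions. There are two cases.

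Suppose first that one of the sinks is not symmetric. Its form is irreducible, so $F$ and $\hat F$ are proportional. The factor is constant by (c), and it equals one because $\hat T_{12}/T_{12}\to1$ as $s\to+\infty$. Equation~(\ref{disc}) gives $\hat d^2=d^2$. Both functions are entire, so $\hat d=\pm d$ with one sign for all $s$. Hence $\hat T=T$ or $\hat T=T^R$, and $\hat k=k$ or $\hat k=k^R$.

Suppose next that both sinks are symmetric. A factor in Eq.~(\ref{split}) is then proportional to a factor of $\hat F$, with a constant ratio by (c). An even factor cannot match an odd one, since $\psi_e(a)/\hat\psi_o(a)\sim\kappa$ as $s\to+\infty$, and likewise with the sinks exchanged. For factors of the same parity, Eq.~(\ref{asym}) shows that the ratio is one. We can then apply Eq.~(\ref{BM}) with $z_1=0$. If the even factors agree, it gives $\hat k=k$. If the odd factors agree, it gives $\hat k=k$ away from the origin. We have proved the following.

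\medskip
\noindent\textbf{Result 2.} \emph{The common decay rates of two sinks in $[-a,a]$ obey Eq.~(\ref{count}), unless (i) $\hat k=k$ or $\hat k=k^R$, or (ii) both sinks are symmetric and differ by a nonzero multiple of $\delta_0$. In case (ii) we have $\hat\nu_0\ne\nu_0$. Consequently $\nu_0$, together with any set of decay rates that is not sparse, determines the sink up to reflection.}
\medskip

The statement about $\hat\nu_0$ holds because adding a point sink strictly raises the lowest rate. Case (ii) has to be listed, since a point sink at the origin leaves the odd modes unchanged. As an example of Result 2, $\nu_0$ and the rates with prime index determine the sink up to reflection. The result also shows that the two spectra in Ref.~\cite{GH} differ for every value of Planck's constant, since rescaling turns each value into the present problem.

\subsection{From one survival curve to the sink}

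\noindent A rate appears in Eq.~(\ref{modes}) only if $\alpha_n\beta_n\ne0$. We must show that enough rates appear. Call an index $n$ \emph{allowed} if the sink is not symmetric, or if the sink is symmetric and $n$ is even. The allowed indices do not form a sparse set.

\medskip
\noindent\emph{Compactly supported measures.} Let $\mu$ be a nonzero finite real measure of compact support. If the sink is symmetric, assume that the even part of $\mu$ is nonzero. We claim that
\begin{equation}\label{vis}
\int\phi_n\,d\mu\ne0\quad\text{for all allowed $n$ outside a sparse set.}
\end{equation}
Enlarge $a$ so that $(-a,a)$ contains the support of $\mu$. Note that $\mu$ is a continuous functional on the form domain of $H$, in which the $\phi_n$ have dense span. So $\mu$ cannot annihilate all the $\phi_n$.

If the sink is not symmetric, let $\psi_1,\psi_2$ have data $(1,0)$ and $(0,1)$ at $-a$. The functions $M_j(s)=\int\psi_j\,d\mu$ belong to $\cE$. At $s=-\nu_n$, the eigenfunction $\phi_n$ is proportional to $p\psi_1+q\psi_2$. Hence $M_1$ and $M_2$ do not both vanish identically. By Eq.~(\ref{irr}), the function $F(M_2,-M_1)\in\cE$ is then not identically zero. But if $\int\phi_n\,d\mu=0$, then $pM_1+qM_2=0$ and $F(p,q)=0$ at $s=-\nu_n$, which forces $F(M_2,-M_1)=0$ there. Fact (a) now proves Eq.~(\ref{vis}).

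If the sink is symmetric, apply (a) to $\int\psi_e\,d\mu\in\cE$. This function is not identically zero, because otherwise the even part of $\mu$ would annihilate every $\phi_n$.

\medskip
\noindent\emph{The amplitudes.} Let $k\ne0$. From $Hh=kh$ we get $\nu_n\alpha_n=\int\phi_nh\,dk$. Taking $\mu=hk$ in Eq.~(\ref{vis}) shows that $\alpha_n\ne0$ for all allowed $n$ outside a sparse set. It remains to prove that
\begin{equation}\label{Lam}
\Lambda=\{n\ \text{allowed}:\ \beta_n\ne0\}\quad\text{is not sparse.}
\end{equation}
For compactly supported $P_0$, take $\mu=P_0/h$ in Eq.~(\ref{vis}). For the equilibrium distribution $P_0=h^2$, we have $\beta_n=\alpha_n$.

\medskip
\noindent\emph{Other Gaussians.} Let $P_0$ have mean $z_0$ and variance $\sigma^2<2$, with $(z_0,\sigma^2)\ne(0,1)$. The moments $b_n=\int\mathrm{He}_n\,dP_0$ satisfy
\[
\sum_nb_n\frac{x^n}{n!}=e^{z_0x+(\sigma^2-1)x^2/2},\qquad b_{n+1}=z_0b_n+n(\sigma^2-1)b_{n-1}.
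\]
Choose $\delta$ with $|\sigma^2-1|<\delta<1$. Cauchy's estimate on $|x|^2=n/\delta$ gives $|b_n|/\sqrt{n!}\le\delta^{n/2}e^{O(\sqrt n)}$, which decays exponentially.

Moreover, $b_{2j}$ and $b_{2j+2}$ never vanish together. If $\sigma^2=1$, this follows from $b_n=z_0^n$. If $z_0=0$, it follows from $b_{2j}=(2j-1)!!\,(\sigma^2-1)^j$. In the remaining case the recurrence would give $b_{2j+1}=0$, and running it backwards would give $b_0=0$, although $b_0=1$.

Suppose now that $\Lambda$ is sparse. Put
\[
G=\sum_{n\in\Lambda}\beta_n\phi_n,\qquad
\Phi(\lambda)=\prod_{n\in\Lambda}\Big(1-\frac{\lambda}{\nu_n}\Big),\qquad
V(z,\lambda)=\sum_{n\in\Lambda}\beta_n\phi_n(z)\frac{\Phi(\lambda)}{\nu_n-\lambda}.
\]
The function $G$ is $P_0/h$, or its even part if the sink is symmetric. In both cases $\int Gh_{2j}\,dz=b_{2j}/\sqrt{(2j)!}$. Sparseness gives $\prod_{n\in\Lambda}(1+|\lambda|/\nu_n)\le e^{C\sqrt{|\lambda|}}$. Also $\sum|\beta_n|\,\|\phi_n\|_\infty/\nu_n<\infty$, by Eq.~(\ref{bounds}) and the Cauchy--Schwarz inequality. Hence $\Phi$ and $V$ belong to $\cE$ as functions of $\lambda$, uniformly in $z$.

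By construction $(H-\lambda)V=\Phi(\lambda)G$. Pairing this with $h_{2j}$ at $\lambda=2j$ gives
\begin{equation}\label{pair}
\int V(y,2j)\,h_{2j}(y)\,k(dy)=\frac{\Phi(2j)\,b_{2j}}{\sqrt{(2j)!}} .
\end{equation}
Let $\psi^0(y,\lambda)$ solve $H_0\psi^0=\lambda\psi^0$ with data $(1,0)$ at the origin, and define
\[
Z(\lambda)=\int V(y,\lambda)\psi^0(y,\lambda)\,k(dy).
\]
Then $Z\in\cE$, and the left side of Eq.~(\ref{pair}) is $h_{2j}(0)Z(2j)$. Since $|h_{2j}(0)|$ is of order $j^{-1/4}$, the numbers $Z(2j)$ decay exponentially.

We now use Wigert's theorem \cite{Wig}: if $Z$ is entire of order less than one, then $\sum_{j\ge0}Z(2j)x^j$ continues analytically to the whole Riemann sphere except $x=1$. Exponential decay makes this series analytic at $x=1$ too, so it is constant. Therefore $\Phi(2j)b_{2j}=0$ for all $j\ge1$. This is impossible, because the zeros of $\Phi$ are sparse and at least one of any two consecutive $b_{2j}$ is nonzero. Equation~(\ref{Lam}) is proved.

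\medskip
\noindent\emph{Comparison of two curves.} Suppose that $(k,P_0)$ and $(\hat k,\hat P_0)$ give the same $Q$ on some interval. By analyticity they do so for all $\tau>0$. The two series (\ref{modes}) then have the same nonzero terms. Since $\alpha_0\beta_0>0$ for both, $\hat\nu_0=\nu_0$. If $k=0$, this already gives $\hat k=0$. If $k\ne0$, the rates with $\alpha_n\beta_n\ne0$ are common to both sinks, and we have just shown that they are not sparse. Result 2 gives $\hat k=k$ or $\hat k=k^R$.

Reflecting a sink and its initial distribution together does not change $Q$, so we may arrange that $\hat k=k$. Then $\alpha_n(\beta_n-\hat\beta_n)=0$ for all $n$. For $k\neq0$, the difference $\beta_n-\hat\beta_n$ thus vanishes for all allowed $n$ outside a sparse set. If both initial distributions have compact support, this contradicts Eq.~(\ref{vis}) for $\mu=(P_0-\hat P_0)/h$, unless $\mu$ is zero or, for a symmetric sink, odd. This proves our main result.

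\medskip
\noindent\textbf{Result 3.} \emph{Let two sinks $k,\hat k$ of finite width, with admissible and possibly different initial distributions $P_0,\hat P_0$, give the same survival probability on some interval of time. Then $\hat k=k$ or $\hat k=k^R$.}

\emph{Suppose in addition that $k\ne0$ and that both initial distributions have compact support. If $k$ is not symmetric, then $(\hat k,\hat P_0)$ equals $(k,P_0)$ or its mirror image. If $k$ is symmetric, then $P_0$ and $\hat P_0$ have the same even part.}
\medskip

The ambiguities left here cannot be removed. A joint reflection preserves $Q$, and for a symmetric sink the odd part of $P_0$ does not contribute to $Q$.

In particular, consider a sink that is not concentrated at one point. No point sink reproduces its survival curve on any time interval, whatever strength, position and admissible initial distribution are chosen. If the sink has a density, the same is true of every finite collection of point sinks.

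\subsection{The number of rates needed}

\noindent Finally we show that the order $\sqrt r$ in Result 2 cannot be lowered. Let $k$ have density $1$ on $[-a,a]$, and let $\hat k$ have density $1+\zeta$ there. We take $\zeta$ even and continuous, with $|\zeta|\le\frac12$ and $\int_0^a\zeta\,dz=0$. All constants below are uniform in $\zeta$.

Put $\Omega_j=\pi j/a$. For this $k$ we have $n\le\nu_n\le n+1$. So for each large $j$ there is an even mode with rate $\omega_j^2$ such that $|\omega_j^2-\Omega_j^2|\le2$, and hence $|\omega_j-\Omega_j|\le2/\Omega_j$. By Green's identity, $\omega_j^2$ is also a rate of $\hat k$ if
\[
I_j(\zeta)=\int_0^a\zeta\,\psi_e\hat\psi_e\,dz=0\qquad\text{at }s=-\omega_j^2 .
\]
One iteration of the Volterra equation gives
\[
\psi_e\hat\psi_e=\cos^2\omega_jz+\frac1{4\omega_j}\int_0^z(2U+2+\zeta)(y)\,\big[\sin2\omega_jz-\sin2\omega_jy+\sin2\omega_j(z-y)\big]dy+O(j^{-2}).
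\]
After we multiply by $\zeta(z)$ and integrate, the middle term becomes $\omega_j^{-1}\int_0^aW(x)\sin2\omega_jx\,dx$. Here $W$ is bounded and does not depend on $j$. Replacing $\omega_j$ by $\Omega_j$, we obtain
\[
I_j=\frac12\int_0^a\zeta\cos2\Omega_jz\,dz+R_j(\zeta),\qquad |R_j|\le C\Big(\frac{\xi_j}{j}+\frac1{j^2}\Big),
\]
where $\xi_j=\big|\int_0^az\zeta\sin2\Omega_jz\,dz\big|+\big|\int_0^aW\sin2\Omega_jz\,dz\big|$. Bessel's inequality gives $\sum\xi_j^2\le C$. Therefore $\sum_{j>L}|R_j|\le CL^{-1/2}$.

Now choose
\[
\zeta=\tfrac14\cos2\Omega_1z+\sum_{j>L}c_j\cos2\Omega_jz,\qquad \sum_{j>L}|c_j|\le\tfrac14 .
\]
The conditions $I_j=0$ for $j>L$ become $c_j=-4R_j(\zeta)/a$. For large $L$, the right side maps this ball of $\ell^1$ into itself. Each component is continuous and the tails are uniformly small, so the map is continuous and compact. Schauder's theorem gives a fixed point. The resulting $\zeta$ is not zero, because its first coefficient is $\frac14$.

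\medskip
\noindent\textbf{Result 4.} \emph{For every $a>0$ there are two different symmetric sinks with bounded densities on $[-a,a]$ for which $N(r)\ge(a/\pi)\sqrt r-O(1)$.}

\section{Conclusions}

\noindent We have given the survival probability and the rate constants for every sink of finite width in a parabolic potential, with an explicit bound on the terms of the series. We have also proved that this solution retains the whole sink. One decay curve fixes the position, width, strength and shape of the sink up to reflection, even when the admissible initial distribution is unknown. Point-sink formulas are thus approximations for every sink of nonzero width. Two essentially different sinks share at most $O(\sqrt r)$ decay rates below $r$. This order is sharp, and the best constant in Eq.~(\ref{count}) lies between $a/\pi$ and $8a/\pi$.

These uniqueness theorems assume exact data. We have not proved a stability estimate for noisy curves. Sinks with infinite tails are not covered, and the rapidly decreasing isospectral perturbations of Ref.~\cite{MT} indicate that some condition on the tails is needed in Result 2.

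\end{document}
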